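\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usetikzlibrary{decorations.pathmorphing}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sbs}{\mathbf{SbStat}}
\newcommand{\Fins}{\mathbf{FinStat}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\RE}{\mathit{RE}}
\newcommand{\mon}{\mathbin{\tilde{\circ}}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\coin}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Relative entropy on standard Borel spaces: a short proof]
{A short proof of the categorical characterization of relative entropy on
standard Borel spaces}
\author{Claude}
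\date{Autonomous unpublished manuscript}

\begin{abstract}
Gagn\'e and Panangaden showed that, up to a constant in $[0,\infty]$, relative
entropy is the only lower semicontinuous, convex linear functor on $\Sbs$ that
vanishes on optimal hypotheses. We give a short, self-contained proof. It uses
neither the finite theorem of Baez and Fritz nor any discretization. The
argument rests on one identity, obtained by applying the chain rule in both
orders to the product of a space with a coin.
\end{abstract}

\maketitle

\section{Introduction}

Two lines of work lie behind this paper. One describes relative entropy as a
functor and characterizes it by categorical axioms~\cite{BF14,GP23}. The other
looks for the most direct route from such axioms to the familiar
formula~\cite{Lei19,Lon26}. We bring the second to bear on the first in the
setting of standard Borel spaces.

Baez and Fritz~\cite{BF14} introduced a category $\Fins$ in which a morphism is
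a measurement on a finite probability space together with a hypothesis about
the state being measured. They proved that every lower semicontinuous, convex
linear functor from $\Fins$ to $[0,\infty]$ that vanishes on optimal hypotheses
is a multiple of relative entropy. Gagn\'e and
Panangaden~\cite[Theorem~5.3]{GP23} extended this to standard Borel spaces.
Their proof takes the finite theorem as given, builds finite partitions from
the level sets of a Radon--Nikodym derivative, and passes to the limit using the
properties of both the unknown functor and relative entropy.

Leinster~\cite{Lei19} distilled a very short characterization from the argument
of Baez and Fritz. Its central step computes one quantity in two ways on a
doubled set. It concerns finite sets, absolutely continuous pairs and
real-valued functions, so it leaves out both general spaces and infinite
values. Infinite values are a real part of the problem: the constant may be
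$\infty$, and then the subtraction in that step is meaningless. More recently,
Longo~\cite{Lon26} characterized relative entropy on arbitrary von Neumann
algebras, with infinite values allowed. His proof goes through tensor powers. It
uses asymptotic estimates of the type of Stein's lemma to identify the
divergence, and the law of large numbers to show that the constant is finite.

Our contribution is a proof of the full theorem of Gagn\'e and Panangaden that
needs no finite theorem, no partitions and no tensor powers. It occupies
Section~\ref{sec:uniq}. We carry out the two-way computation directly on
$\{0,1\}\times X$, where $X$ is any standard Borel space, and for arbitrary
pairs of measures. If the constant is finite, the resulting identity evaluates
the functor at $(p,\eps p+(1-\eps)r)$ in closed form, and we let $\eps\to0$. If
the constant is infinite, the same identity gives a quadratic recursion that
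settles the matter in a few lines.

The two-way computation and the derivation of the logarithm are due to Baez and
Fritz, in the form given by Leinster~\cite[Section~2]{Lei19}. The passage to the
limit along $\eps p+(1-\eps)r$ and the reduction of finiteness to a pair of
coins also appear in~\cite[Section~4.3 and Lemma~2.1]{Lon26}. As far as we know,
the direct argument on Borel spaces and the use of the recursion in
Lemma~\ref{lem:finite} are new. For completeness, Section~\ref{sec:re} verifies
that relative entropy satisfies the axioms. Those facts are classical, and the
uniqueness proof does not depend on them.

\section{Background}

We fix notation and state the two theorems of measure theory that we rely on.
Apart from these, only elementary integration theory is needed;
see~\cite{Dud89}. We write $f_*p$ for the pushforward of a measure $p$, $h\cdot
p$ for the measure with density $h$ with respect to $p$, and $r|_N$ for the
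measure $E\mapsto r(E\cap N)$. Our conventions are $\log 0=-\infty$ and
$0\cdot\infty=\infty\cdot0=0$.

\subsection{The Giry monad and kernels}

Let $\Gamma(X)$ be the space of probability measures on a measurable space $X$,
with the $\sigma$-algebra generated by the maps $p\mapsto p(E)$. A \emph{kernel}
is a measurable map $s:Y\to\Gamma(X)$, written $y\mapsto s_y$. For a measure $r$
on $Y$ and a kernel $t:Z\to\Gamma(Y)$ we put
\[
(s\mon r)(E):=\int_Y s_y(E)\dee r,\qquad (s\mon t)_z:=s\mon t_z .
\]
This is Kleisli composition for the Giry monad~\cite{Gir81}. We write $r\otimes
s$ for the measure on $Y\times X$ given by $(r\otimes s)(C\times E)=\int_C
s_y(E)\dee r$.

\subsection{Standard Borel spaces and disintegration}

A measurable space is \emph{standard Borel} if its $\sigma$-algebra consists of
the Borel sets of some complete separable metric. Such a $\sigma$-algebra is
generated by a countable algebra. Finite products and Borel subsets of standard
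Borel spaces are standard Borel. From now on all spaces are of this kind.

\begin{thm}[Disintegration~\cite{Rok49}]
Let $f:X\to Y$ be measurable, $p\in\Gamma(X)$ and $q=f_*p$. There is a kernel
$y\mapsto p_y$ such that $p(E)=\int_Y p_y(E)\dee q$ for all Borel $E$, and
$p_y(f^{-1}(y))=1$ for $q$-almost every $y$. Any two such kernels agree
$q$-almost everywhere.
\end{thm}

\begin{thm}[Lebesgue, Radon, Nikodym; see~\cite{Dud89}]
For $p,r\in\Gamma(X)$ there are a measurable $h:X\to[0,\infty)$ and a Borel set
$N$ such that
\begin{equation}\label{eq:leb}
r=h\cdot p+r|_N,\qquad p(N)=0 .
\end{equation}
If also $r=h'\cdot p+\sigma$ with $\sigma$ carried by a $p$-null set, then
$h'=h$ $p$-almost everywhere.
\end{thm}

\section{The categorical setting}

The definitions in this section are those of~\cite{GP23}.

\begin{defi}
The category $\Sbs$ is given as follows.
\begin{itemize}
\item \textbf{Objects}: pairs $(X,p)$ with $X$ standard Borel and
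$p\in\Gamma(X)$.
\item \textbf{Morphisms}: an arrow $(f,s):(X,p)\to(Y,q)$ consists of a
measurable $f:X\to Y$ with $f_*p=q$ and a kernel $s:Y\to\Gamma(X)$ with
$s_y(f^{-1}(y))=1$ for all $y$. Such a pair is called \emph{coherent}.
\end{itemize}
Composition is $(g,t)\circ(f,s):=(g\circ f,\,s\mon t)$.
\end{defi}

The kernel $s$ is the \emph{hypothesis}, and it is \emph{optimal} when $s\mon
q=p$. The arrows with optimal hypothesis form the subcategory $\FP$. Let
$(1,\delta)$ be the one-point probability space. The arrows
$(X,p)\to(1,\delta)$ are the pairs $(!,r)$, where $!$ is the constant map and
$r\in\Gamma(X)$ is arbitrary.

\begin{rem}
In~\cite[Definition~3.1]{GP23} coherence is worded with ``$q$-almost
everywhere'', while the accompanying footnote and the proof that coherent pairs
compose use it at every $y$. We follow the latter reading, which agrees
with~\cite{BF14} and is needed for Theorem~\ref{thm:functor}. The uniqueness
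proof is valid word for word under either reading, since every arrow it
constructs is coherent at every point.
\end{rem}

\begin{defi}
Lawvere's category $[0,\infty]$~\cite{Law73} has one object. Its arrows are the
elements of $[0,\infty]$, composed by addition.
\end{defi}

\section{Relative entropy functor}\label{sec:re}

\begin{defi}
For $p,r\in\Gamma(X)$ let $S(p,r):=\int_X\log\frac{\mathrm{d}p}{\mathrm{d}r}\dee
p$ if $p\ll r$, and $S(p,r):=\infty$ otherwise. For an arrow
$(f,s):(X,p)\to(Y,q)$ let $\RE(f,s):=S(p,s\mon q)$.
\end{defi}

One formula covers both cases. With $h$ as in~\eqref{eq:leb}, we have $p\ll r$
exactly when $h>0$ $p$-almost everywhere, and then
$\mathrm{d}p/\mathrm{d}r=1/h$ $p$-almost everywhere. Hence
\begin{equation}\label{eq:S}
S(p,r)=\int_X-\log h\dee p\qquad\text{for all }p,r\in\Gamma(X).
\end{equation}
We have $\int h\dee p\le1$, and $-\log h\ge1-h$ with equality only where $h=1$.
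So the integrand has an integrable lower bound, $S(p,r)\ge0$, and
\begin{equation}\label{eq:pos}
S(p,r)=0\iff p=r .
\end{equation}
In particular $\RE$ vanishes on $\FP$, which contains the identities.

\begin{thm}[Functoriality]\label{thm:functor}
For arrows $(f,s):(X,p)\to(Y,q)$ and $(g,t):(Y,q)\to(Z,m)$ we have
$\RE((g,t)\circ(f,s))=\RE(g,t)+\RE(f,s)$.
\end{thm}

\begin{proof}
Write $t\mon m=k\cdot q+\tau$ and $s\mon q=h\cdot p+\sigma$, where $\tau$ is
carried by a $q$-null set $M$ and $\sigma$ by a $p$-null set. By coherence,
$s\mon(k\cdot q)=(k\circ f)\cdot(s\mon q)$, and $s\mon\tau$ is carried by the
$p$-null set $f^{-1}(M)$. Thus $s\mon t\mon m$ is the sum of $((k\circ
f)h)\cdot p$ and a measure carried by a $p$-null set. Now apply~\eqref{eq:S} and
split the logarithm, which is legitimate since both summands have integrable
lower bounds.
\end{proof}

\subsection{Convex linearity}

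Given $(f,s):(X,p)\to(Y,q)$, restriction to a fibre defines, for $q$-almost
every $y$, an arrow
$(f,s)_y:=(f|_{f^{-1}(y)},s_y):(f^{-1}(y),p_y)\to(\{y\},\delta_y)$.

\begin{defi}
A functor $F:\Sbs\to[0,\infty]$ is \emph{convex linear} if, for each arrow
$(f,s):(X,p)\to(Y,q)$, the integral $\int_YF((f,s)_y)\dee q$ exists and equals
$F(f,s)$.
\end{defi}

\begin{thm}[Convex linearity]
$\RE$ is convex linear.
\end{thm}

\begin{proof}
Let $h$ and $N$ be as in~\eqref{eq:leb} for $r=s\mon q$. Evaluating $r$ on
$(E\setminus N)\cap f^{-1}(C)$ gives
\[
\int_C s_y(E\setminus N)\dee q=\int_C\Big(\int_Eh\dee p_y\Big)\dee q
\]
for all Borel $E\subseteq X$ and $C\subseteq Y$. Let $E$ range over a countable
generating algebra. We find that $s_y=h\cdot p_y+s_y|_N$ for $q$-almost every
$y$. Also $p_y(N)=0$ for $q$-almost every $y$. So $\RE((f,s)_y)=\int-\log h\dee
p_y$ almost everywhere, and integrating over $y$ gives $\RE(f,s)$.
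\end{proof}

\subsection{Lower semicontinuity}

We write $p_n\to p$ if $p_n(E)\to p(E)$ for every Borel set $E$. For a functor
$F:\Sbs\to[0,\infty]$ and $p,r\in\Gamma(X)$, let $D_F(p,r)$ be the value of $F$
on $(!,r):(X,p)\to(1,\delta)$. Thus $D_{\RE}=S$.

\begin{defi}
$F$ is \emph{lower semicontinuous} if $D_F(p,r)\le\liminf_nD_F(p_n,r_n)$
whenever $p_n\to p$ and $r_n\to r$.
\end{defi}

\begin{thm}[Lower semicontinuity]
$\RE$ is lower semicontinuous.
\end{thm}

\begin{proof}
We use a well-known variant of the Donsker--Varadhan formula~\cite{DV75}. For
measurable $\varphi>0$ with $\log\varphi$ bounded, put
$J_\varphi(p,r):=\int(1+\log\varphi)\dee p-\int\varphi\dee r$. Bounded
measurable functions are uniform limits of simple ones, so $J_\varphi$ is
continuous along convergent sequences. It therefore suffices to show that
$S=\sup_\varphi J_\varphi$.

Take $h$ and $N$ from~\eqref{eq:leb}. The inequality $1+\log\varphi-\varphi
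h\le-\log h$ gives $J_\varphi\le S$. Conversely, let $\varphi_n:=1/n$ on $N$ and
$\varphi_n:=\max(1/n,\min(n,1/h))$ elsewhere. Then
\[
J_{\varphi_n}(p,r)=\int_X(1+\log\varphi_n-\varphi_nh)\dee p-r(N)/n .
\]
Off $N$, the value of $\varphi_n$ maximizes $t\mapsto1+\log t-th$ on $[1/n,n]$.
So the integrands increase from $1-h$ to $-\log h$, and
$J_{\varphi_n}(p,r)\to S(p,r)$ by monotone convergence.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

Throughout this section $F:\Sbs\to[0,\infty]$ is a lower semicontinuous, convex
linear functor that vanishes on $\FP$, and $D:=D_F$. Note that $D(p,p)=0$. Of
the results in Section~\ref{sec:re} we use only~\eqref{eq:S}
and~\eqref{eq:pos}.

A Borel isomorphism $\phi$, with the hypothesis
$y\mapsto\delta_{\phi^{-1}(y)}$, is an arrow of $\FP$. Composing with such
arrows does not change the value of $F$, so we may identify isomorphic spaces.
We begin by turning the axioms into a chain rule.

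\begin{lem}\label{lem:chain}
For $q,r\in\Gamma(Y)$ and kernels $\kappa,\lambda:Y\to\Gamma(X)$,
\[
D(q\otimes\kappa,\,r\otimes\lambda)=D(q,r)+\int_YD(\kappa_y,\lambda_y)\dee q .
\]
\end{lem}

\begin{proof}
Let $\pi:Y\times X\to Y$ be the projection and $s_y:=\delta_y\otimes\lambda_y$.
Then $(\pi,s)$ is an arrow $(Y\times X,q\otimes\kappa)\to(Y,q)$, and
$(!,r)\circ(\pi,s)=(!,r\otimes\lambda)$. By functoriality the left-hand side is
$D(q,r)+F(\pi,s)$. The measures $\delta_y\otimes\kappa_y$ disintegrate
$q\otimes\kappa$ along $\pi$, so $F((\pi,s)_y)=D(\kappa_y,\lambda_y)$. Convex
linearity finishes the proof.
\end{proof}

Let $\two:=\{0,1\}$. For $a\in[0,1]$ let $\coin_a:=a\delta_1+(1-a)\delta_0$ be
the coin with bias $a$, and abbreviate
\[
D_2(a,b):=D(\coin_a,\coin_b),\qquad \ell(b):=D_2(1,b).
\]
The rest of the proof is drawn from the following identity.

\begin{lem}\label{lem:key}
Let $p=ap_1+(1-a)p_0$ and $r=br_1+(1-b)r_0$, where $a,b\in[0,1]$ and
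$p_0,p_1,r_0,r_1\in\Gamma(X)$. Let $u,v:X\to[0,1]$ be measurable, with $u\cdot
p=ap_1$ and $v\cdot r=br_1$. Then
\begin{equation}\label{eq:key}
D(p,r)+\int_XD_2(u,v)\dee p=D_2(a,b)+aD(p_1,r_1)+(1-a)D(p_0,r_0).
\end{equation}
\end{lem}

\begin{proof}
On $\two\times X$ consider
\[
P:=a\,\delta_1\otimes p_1+(1-a)\,\delta_0\otimes p_0,\qquad
R:=b\,\delta_1\otimes r_1+(1-b)\,\delta_0\otimes r_0 .
\]
Lemma~\ref{lem:chain} over the base $\two$ shows that $D(P,R)$ is the right-hand
side. After swapping the two factors, $P$ and $R$ become $p\otimes\coin_u$ and
$r\otimes\coin_v$, where $\coin_u$ is the kernel $x\mapsto\coin_{u(x)}$. So
Lemma~\ref{lem:chain} over the base $X$ shows that $D(P,R)$ is the left-hand
side.
\end{proof}

As a diagram, we have evaluated $F$ on the two ways round the square
\[
\begin{tikzcd}[column sep=huge,row sep=large]
(\two\times X,P)\arrow[r,bend right=12]\arrow[d,bend right=20] &
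(X,p)\arrow[l,bend right=12,squiggly,"\coin_v"']\arrow[d,bend right=20]\\
(\two,\coin_a)\arrow[r,bend right=12]
\arrow[u,bend right=20,squiggly,"{r_0,\,r_1}"'] &
(1,\delta).\arrow[l,bend right=12,squiggly,"\coin_b"']
\arrow[u,bend right=20,squiggly,"r"']
\end{tikzcd}
\]

We record two consequences. First, suitable $u$ and $v$ always exist by the
Radon--Nikodym theorem, because $ap_1\le p$ and $br_1\le r$. Dropping the
integral therefore gives
\begin{equation}\label{eq:mix}
D\big(ap_1+(1-a)p_0,\;br_1+(1-b)r_0\big)\le D_2(a,b)+aD(p_1,r_1)+(1-a)D(p_0,r_0).
\end{equation}
Second, for $p,r\in\Gamma(X)$, $0<\eps<1$ and measurable $v:X\to[0,1]$,
\begin{equation}\label{eq:dom}
v\cdot r=\eps p\quad\Longrightarrow\quad D(p,r)+\int_X\ell(v)\dee p=\ell(\eps).
\end{equation}
This is~\eqref{eq:key} with $a=1$, $u=1$, $b=\eps$, $p_0=p_1=r_1=p$ and
$r_0=(1-v)\cdot r/(1-\eps)$. On finite sets it is the computation
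in~\cite[Lemma~2.5]{Lei19}.

\begin{lem}\label{lem:log}
There is a $c\in[0,\infty]$ such that $\ell(\alpha)=c\log(1/\alpha)$ for all
$\alpha\in(0,1]$.
\end{lem}

\begin{proof}
For $\alpha,\beta\in(0,1)$ apply~\eqref{eq:dom} with $p=\coin_1$,
$r=\coin_\alpha$, $v(1)=\beta$, $v(0)=0$ and $\eps=\alpha\beta$. We get
$\ell(\alpha)+\ell(\beta)=\ell(\alpha\beta)$. Since $\ell(1)=0$, the function
$L(x):=\ell(e^{-x})$ is additive from $[0,\infty)$ to $[0,\infty]$, and hence
nondecreasing. With $c:=L(1)$, additivity gives $L(x)=cx$ for rational $x$, and
monotonicity extends this to all $x$.
\end{proof}

The next lemma handles the infinite constant.

\begin{lem}\label{lem:finite}
If $D(p,r)<\infty$ for some $p\ne r$, then $c<\infty$.
\end{lem}

\begin{proof}
We first pass to a pair of coins. Choose a Borel set $E$ with $p(E)<r(E)$, let
$\theta:=(p(E)+r(E))/2$, and put $u:=(1+\mathbf{1}_E-\theta)/2$. Then $0\le
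u\le1$, and the numbers $a:=\int u\dee p$ and $b:=\int u\dee r$ satisfy
\[
0<a<\tfrac12,\qquad b=1-a .
\]
Apply~\eqref{eq:key} with $v=u$, taking for $p_1,p_0,r_1,r_0$ the normalizations
of $u\cdot p$, $(1-u)\cdot p$, $u\cdot r$, $(1-u)\cdot r$. The integral
vanishes, so $K:=D_2(a,b)\le D(p,r)<\infty$.

For $x,y\in[0,1]$ we have
\begin{align}
D_2(ax^2+1-a,\;by^2+1-b)&\le K+a\,D_2(x^2,y^2)\label{eq:step1}\\
&\le K+2a\,D_2(x,y).\label{eq:step2}
\end{align}
We get~\eqref{eq:step1} from~\eqref{eq:mix} with $p_1=\coin_{x^2}$,
$r_1=\coin_{y^2}$ and $p_0=r_0=\coin_1$. For~\eqref{eq:step2} we
use~\eqref{eq:mix} again, with weights $x,y$ in place of $a,b$ and with
$p_1=\coin_x$, $r_1=\coin_y$ and $p_0=r_0=\coin_0$. This gives
$D_2(x^2,y^2)\le(1+x)D_2(x,y)$.

Now fix $y:=a/b\in(0,1)$, which satisfies $by^2+1-b=y$. Define $x_n\in[0,1]$ by
$x_0:=y$ and $x_{n+1}:=ax_n^2+1-a$. Then $D_2(x_0,y)=0$, and
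\[
D_2(x_{n+1},y)\le K+2a\,D_2(x_n,y),\qquad 1-x_{n+1}=a(1-x_n^2)\le2a(1-x_n).
\]
Since $2a<1$, it follows that $D_2(x_n,y)\le K/(1-2a)$ for all $n$ and that
$x_n\to1$. By lower semicontinuity,
\[
c\log(1/y)=D_2(1,y)\le\frac{K}{1-2a}<\infty.\qedhere
\]
\end{proof}

\begin{rem}
The recursion is the extinction equation of a branching process in which each
individual has two children or none~\cite{Har63}. If children come with
probability $a$, extinction is certain and the expected total population is
$1/(1-2a)$. If they come with probability $b$, extinction has probability
$y<1$. The last inequality is thus an axiomatic form of Wald's bound for
sequential tests~\cite{Wal45}, with each individual costing $K$. For $F=\RE$ it
is an equality.
\end{rem}

We can now prove the theorem of Gagn\'e and Panangaden.

\begin{thm}\label{thm:main}
Let $F:\Sbs\to[0,\infty]$ be a lower semicontinuous, convex linear functor that
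vanishes on $\FP$. There is a constant $c\in[0,\infty]$ such that
$F(f,s)=c\,\RE(f,s)$ for every arrow $(f,s)$.
\end{thm}

\begin{proof}
For an arrow $(f,s):(X,p)\to(Y,q)$ we have $(!,q)\circ(f,s)=(!,s\mon q)$, and
$(!,q)$ lies in $\FP$. Hence $F(f,s)=D(p,s\mon q)$. It remains to show that
$D(p,r)=cS(p,r)$ for all $p,r\in\Gamma(X)$, where $c$ is the constant of
Lemma~\ref{lem:log}.

\smallskip
\noindent\textbf{Case I: $c=\infty$.} If $p=r$, both sides are $0$. If $p\ne r$,
both sides are $\infty$, by Lemma~\ref{lem:finite} and~\eqref{eq:pos}.

\smallskip
\noindent\textbf{Case II: $c<\infty$.} Write $r=h\cdot p+r|_N$ as
in~\eqref{eq:leb}. For $0<\eps<1$ put
\[
r_\eps:=\eps p+(1-\eps)r,\qquad h_\eps:=\eps+(1-\eps)h .
\]
Let $v:=\eps/h_\eps$ off $N$ and $v:=0$ on $N$. Then $0\le v\le1$ and $v\cdot
r_\eps=\eps p$. So~\eqref{eq:dom} and Lemma~\ref{lem:log} give
\[
D(p,r_\eps)+c\int_X\log(h_\eps/\eps)\dee p=c\log(1/\eps).
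\]
The integral is finite because $\log\eps\le\log h_\eps\le h$. Therefore
\begin{equation}\label{eq:eps}
D(p,r_\eps)=c\int_X-\log h_\eps\dee p .
\end{equation}

Let $\eps$ decrease to $0$ along a sequence. By~\eqref{eq:mix} with $a=b=\eps$,
$p_0=p_1=r_1=p$ and $r_0=r$, we have $D(p,r_\eps)\le D(p,r)$. Since $r_\eps\to
r$, lower semicontinuity gives $D(p,r)\le\liminf D(p,r_\eps)$. So the left-hand
side of~\eqref{eq:eps} tends to $D(p,r)$.

On the right, $|\log h_\eps|$ increases to $|\log h|$. Apply monotone
convergence separately on $\{h\le1\}$ and on $\{h>1\}$, noting that $\log h\le
h$ is integrable on the latter set. By~\eqref{eq:S}, the right-hand side tends
to $cS(p,r)$. Hence $D(p,r)=cS(p,r)$.
\end{proof}

\section{Conclusions and Further Directions}

We have derived the characterization of relative entropy on $\Sbs$ from the
single identity~\eqref{eq:key}. Singular pairs and unbounded densities needed no
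separate treatment. When $X$ is finite the argument involves only finite sets,
so it also reproves the uniqueness theorem of Baez and Fritz, including the case
$c=\infty$.

The proof needs less than the theorem assumes. Convex linearity was applied only
to the two projections of $\two\times X$. Lower semicontinuity was applied
twice: in the first argument on the two-point space, and in the second argument
along a line segment. Separate lower semicontinuity in total variation is
therefore enough.

The identity~\eqref{eq:key} depends on being able to condition on either factor
of a joint distribution, which is generally impossible for quantum states. We do
not know whether some substitute for it would shorten the proofs of quantum
characterizations such as~\cite{Lon26}.

\end{document}
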